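\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bl}{{\bullet}}
\newcommand{\wh}{{\circ}}
\newcommand{\nt}{{\times}}
\newcommand{\cP}{\mathsf P}
\newcommand{\cM}{\mathsf M}
\newcommand{\cU}{\mathsf U}
\newcommand{\cD}{\mathsf D}
\newcommand{\cX}{\mathsf X}
\newcommand{\cY}{\mathsf Y}
\newcommand{\col}[2]{\big|{\textstyle{#1\atop#2}}\big|}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rem}{\operatorname{rem}}
\newcommand{\one}{\mathbf 1_{\emptyset}}

\title{Jumping particles between unequal reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duchi and Schaeffer explained the stationary distribution of an open
exclusion process with three types of particles by means of a Markov
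chain on two rows of cells. They assumed that neutral particles are
created with the same probability at both borders, and left open
whether this assumption can be dropped. We determine the jump rates
for which it can.

When the three jump rates are equal, we allow two arbitrary
probabilities and construct a chain on four rows whose stationary
weights are monomials. For every other choice of the jump rates, and
almost every pair of probabilities, we prove that the stationary
distribution has superpolynomial rank across some wall. This excludes
every description by rows governed by a bounded number of counters,
and every matrix ansatz of polynomial dimension.
\end{abstract}

\maketitle

\section{Jumping particles and their reservoirs}

The subject of this paper is the totally asymmetric exclusion process
with open boundaries and three types of particles, or 3-TASEP. Black
particles $\bl$ move to the right, white particles $\wh$ move to the
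left, and both overtake the neutral particles $\nt$.

\subsection{Definition of the chain}
A \emph{configuration} is a word of length $n$ on $\{\bl,\nt,\wh\}$.
Its cells are delimited by walls numbered $0,\ldots,n$. Let
$\alpha,\beta,\gamma>0$ and $\varepsilon,\delta\in\,]0,1[$. The chain
$S$ runs in continuous time with the following rates:
\[
\begin{array}{ll|ll|ll}
\multicolumn{2}{c|}{\text{first cell}}&
\multicolumn{2}{c|}{\text{inner wall}}&
\multicolumn{2}{c}{\text{last cell}}\\ \hline
\wh\to\bl&(1-\varepsilon)\beta&\bl\wh\to\wh\bl&\alpha&
\bl\to\wh&(1-\delta)\gamma\\
\wh\to\nt&\varepsilon\beta&\nt\wh\to\wh\nt&\beta&
\bl\to\nt&\delta\gamma\\
\nt\to\bl&(1-\varepsilon)\beta\gamma/\alpha&\bl\nt\to\nt\bl&\gamma&
\nt\to\wh&(1-\delta)\beta\gamma/\alpha
\end{array}
\]
The word $\nt^n$ can be reached from everywhere, so $S$ has a unique
stationary distribution $\pi_n$. The \emph{mirror symmetry} reverses
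words and exchanges $\bl$ with $\wh$. It exchanges
$(\beta,\varepsilon)$ with $(\gamma,\delta)$.

\subsection{Known stationary distributions}
For $\varepsilon=\delta$, this is the 3-TASEP of Duchi and Schaeffer
\cite{DS}. Their most general theorem for open boundaries lifts it to
a chain on a set $\Omega_n$ of two-row \emph{complete
configurations}, with a monomial stationary weight. For
$\varepsilon=0$ this explains the formulas of Derrida \emph{et al.}
\cite{DEHP}. The equality $\varepsilon=\delta$ is needed in their
proof, and they raise the question of removing it
\cite[Section~4.1]{DS}.

The idea of hidden rows has since been carried much further: see
\cite{angel,FM} for the circle, \cite{CW} for partial asymmetry, and
\cite{mand,MV} for open systems whose borders conserve the number of
particles of each class. Ayyer, Lebowitz and Speer \cite{ALS} allow
more general rates at the borders, but again with one common fugacity
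for neutral particles.

The closest work is by Crampe, Evans, Mallick, Ragoucy and Vanicat
\cite{CEMRV}. For $\alpha=\beta=\gamma$ the chain $S$ is integrable
\cite{CMRV}, and they express $\pi_n$ as a matrix product built on
four copies of the algebra of \cite{DEHP}. With
\[
a=\frac{\varepsilon}{1-\varepsilon},\qquad b=\frac{\delta}{1-\delta},
\]
their formula involves an infinite geometric series of ratio $b/a$,
and their normalization has a factor $a/(a-b)$. We know of no lifted
chain with monomial weights for $\varepsilon\neq\delta$. For unequal
jump rates we know of neither a solution nor a proved obstruction.
Note that a matrix product of unrestricted size always exists
\cite{KS}.

\subsection{Results}
Our first result removes the restriction when the jump rates are
equal. A \emph{double configuration} is a pair
$(\omega,\omega')\in\Omega_n^2$, drawn on four rows with $\omega$
above $\omega'$. Let $B(k)$ and $W(k)$ be the numbers of black and
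white particles on the left of wall $k$ in the \emph{two middle
rows}, and set
\begin{equation}\label{eq:weight}
\begin{gathered}
A^+=\max_{0\le k\le n}\big(k-W(k)\big),\qquad
A^-=\max_{0\le k\le n}\big(B(k)-k\big),\\
n_a=A^+-A^-,\qquad n_b=2n-B(n)-W(n)-n_a,\qquad
q(\omega,\omega')=a^{n_a}b^{n_b}.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:positive}
Let $\alpha=\beta=\gamma=1$ and $\varepsilon,\delta\in\,]0,1[$. The
chain on $\Omega_n^2$ defined in Section~\ref{sec:chain} is
irreducible, its top row evolves as $S$, and its stationary
distribution is proportional to $q$. In particular
\[
\pi_n(\tau)=\frac1{Z_n}\sum_{\mathrm{top}(\omega)=\tau}\
\sum_{\omega'\in\Omega_n}q(\omega,\omega'),
\qquad\text{where } Z_n=\sum_{\Omega_n^2}q .
\]
\end{theorem}

The sum $n_a+n_b$ counts the neutral columns of $\omega$ and
$\omega'$. Hence for $\varepsilon=\delta$ the two halves are
independent, and we recover the distribution of \cite{DS} for equal
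rates.

One would like such a theorem for all $\alpha,\beta,\gamma$, with more
rows if necessary. Our second result shows that there is none. For a
function $f$ on words of length $n$, let $\rk f$ be the largest, over
all walls $i$, of the ranks of the matrices
\[
\big(f(uv)\big)_{|u|=i,\ |v|=n-i}.
\]
Suppose that $f(\tau)$ is a sum over arrays with top row $\tau$, and
that admissibility and weight of an array can be computed column by
column with a bounded number of counters of polynomial size. Fixing
the counters at wall $i$ makes the sum factorize, so $\rk f$ is
polynomially bounded. This applies to the formula of \cite{DS}. It
also applies to Theorem~\ref{thm:positive}, where the counters are
two heights, $B$, $W$ and two running maxima. The rank is polynomial
as well for a matrix product of polynomial dimension, or for one built
on a fixed number of copies of the algebra of \cite{DEHP}.

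\begin{theorem}\label{thm:negative}
Let $\alpha,\beta,\gamma>0$ be not all equal. For all
$(\varepsilon,\delta)$ outside a countable union of algebraic curves,
\[
\rk\pi_n\;\ge\;2^{\frac12n^{1/3}}\qquad\text{for all large } n.
\]
Moreover, for almost every $(\alpha,\beta,\gamma,\varepsilon,\delta)$,
we have $\rk\pi_n\ge2^{n/4}$ for all large $n$.
\end{theorem}

In this sense, \emph{the restriction $\varepsilon=\delta$ can be
removed if and only if $\alpha=\beta=\gamma$}.

Sections~\ref{sec:chain} and~\ref{sec:stationary} deal with
Theorem~\ref{thm:positive}, and Section~\ref{sec:arbitrary} with
Theorem~\ref{thm:negative}. Irreducibility is checked in
Section~\ref{sec:irreducible}, and two lemmas on strict partitions are
proved in Section~\ref{sec:shifted}. Throughout, $[\,\cdot\,]$ denotes
the indicator of a condition.

\section{The double chain}\label{sec:chain}

\subsection{Complete configurations}
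We write the complete configurations of \cite{DS} as words in five
columns:
\[
\cP=\col\bl\wh,\qquad \cM=\col\wh\bl,\qquad \cU=\col\bl\bl,\qquad
\cD=\col\wh\wh,\qquad \cX=\col\nt\nt .
\]
Read $\cU$ as an up step, $\cD$ as a down step, and the other columns
as level steps. Then $\Omega_n$ is the set of paths of length $n$ from
height $0$ to height $0$ that stay nonnegative and use $\cX$ only at
height $0$. In particular the factors $\cU\cX$ and $\cX\cD$ never
occur. The \emph{charge} $c_i$ of the $i$th column is $1$ for $\cP$,
$-1$ for $\cM$, and $0$ otherwise.

\subsection{Strings and hooks}
For each wall $i$ we partition $\Omega_n$ into sequences called
\emph{$i$-strings}. The elements of a string differ only in the
columns adjacent to wall $i$, and follow each other in this order:
\[
\begin{array}{ll}
0<i<n:&\cP\cM\to\cU\cD\to\cM\cP,\qquad \cP\cY\to\cY\cP,\qquad
\cY\cM\to\cM\cY\qquad(\cY\in\{\cU,\cD,\cX\}),\\
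i=0:&\cM\to\cX\to\cP,\\
i=n:&\cP\to\cX\to\cM.
\end{array}
\]
All these substitutions, and their inverses, preserve $\Omega_n$. Any
other configuration is alone in its string. We index the elements of a
string by $x=0,\ldots,s$. The next lemma is read off from the list.

\begin{lemma}\label{lem:strings}
\emph{(i)} The number $2x-s$ equals $c_{i+1}-c_i$ if $0<i<n$, equals
$2c_1$ if $i=0$, and equals $-2c_n$ if $i=n$.

\emph{(ii)} Let $0<i<n$. The elements with $x<s$ have a common top
row. The top row of the last element is obtained from it by performing
the jump of $S$ at wall $i$, if there is one. No jump at wall $i$ is
possible in the top row of the last element, even when $s=0$.
\end{lemma}

Now take two $i$-strings, indexed by $0\le x\le s$ and
$0\le x'\le s'$. Their product is partitioned into \emph{$i$-hooks}.
For $0\le h\le\min(s,s')$, hook number $h$ is the sequence
\[
(h,0),\ (h,1),\ \ldots,\ (h,s'-h),\ (h+1,s'-h),\ \ldots,\ (s,s'-h).
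\]
Thus $(x,x')$ lies in hook $h=\min(x,s'-x')$. Its index there is
$t=x+x'-h$, which runs from $0$ to $T=s+s'-2h$, and
\begin{equation}\label{eq:additive}
2t-T=(2x-s)+(2x'-s').
\end{equation}
This is the symmetric chain decomposition of \cite{BTK}, also known as
the tensor product rule for crystals. Crystals are used to lift
exclusion processes in \cite{MV}.

\subsection{Definition of the chain}
For each wall $i$, a double configuration jumps to each later element
of its $i$-hook. The rate of the jump is:
\begin{itemize}
\item $1$, if $0<i<n$;
\item $\varepsilon$ or $1-\varepsilon$, according as the index of the
target is odd or even, if $i=0$;
\item $\delta$ or $1-\delta$, according as the index of the target is
odd or even, if $i=n$.
\end{itemize}

\begin{lemma}\label{lem:projection}
The top row of the double chain evolves as $S$ with
$\alpha=\beta=\gamma=1$.
\end{lemma}
\begin{proof}
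For each $y$ with $x<y\le s$, exactly one element after $(x,x')$ in
its hook has first coordinate $y$. The other later elements have first
coordinate $x$. At an inner wall the claim thus follows from
Lemma~\ref{lem:strings}(ii).

At a border $s'$ is even, so the index $y+s'-2h$ of this element has
the parity of $y$. At wall $0$ the first column of $\omega$ therefore
performs $\cM\to\cX$ at rate $\varepsilon$, and $\cM\to\cP$ and
$\cX\to\cP$ at rate $1-\varepsilon$. These are the rates of $S$. Wall
$n$ is symmetric.
\end{proof}

\section{The stationary distribution for equal rates}
\label{sec:stationary}

The proof of Theorem~\ref{thm:positive} rests on the behavior of the
weight along hooks.

\begin{lemma}\label{lem:weights}
For $0<i<n$, the weight $q$ is constant on each $i$-hook. On each
$0$-hook it is proportional to $a^{[t\text{ odd}]}$, and on each
$n$-hook to $b^{[t\text{ odd}]}$.
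\end{lemma}
\begin{proof}
The mirror symmetry, applied to all four rows, maps $i$-hooks to
$(n-i)$-hooks and preserves their order. It replaces $A^+$ by
$A^-+n-B(n)$ and $A^-$ by $A^++W(n)-n$, so it exchanges $n_a$ and
$n_b$. It is thus enough to treat inner walls and wall $0$.

\smallskip\noindent\textsf{Inner walls.} Along a hook each row keeps
its content, so $B(n)$ and $W(n)$ are constant. By symmetry we only
need to show that $A^-$ is constant. Among the numbers $B(k)-k$, only
the one with $k=i$ can vary. It exceeds both its neighbors exactly
when, in each of the two middle rows, cell $i$ is black and cell $i+1$
is not. It then exceeds both by $1$. So it suffices to see that this
event does not change along a hook.

The bottom row of $\omega$ shows this pattern for $\cU\cD$, $\cM\cP$,
$\cU\cP$, $\cM\cD$ and $\cM\cX$. These are the elements with $x\ge1$
of the strings that start with $\cP\cM$, $\cP\cU$, $\cD\cM$ or
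$\cX\cM$. The top row of $\omega'$ shows it for $\cP\cM$, $\cU\cD$,
$\cP\cD$, $\cP\cX$ and $\cU\cM$. These are the elements with $x'<s'$
of the strings that start with $\cP\cM$, $\cP\cD$, $\cP\cX$ or
$\cU\cM$. Hence, in a given product of two strings, the event either
never occurs or is equivalent to $h\ge1$.

\smallskip\noindent\textsf{Wall $0$.} Let $u^+,u^-\ge0$ be the maxima
in \eqref{eq:weight} computed for columns $2,\ldots,n$ alone. They are
constant along the hook, and
\[
n_a=\max\big(0,\,u^++1-W(1)\big)-\max\big(0,\,u^-+B(1)-1\big).
\]
On hook $0$ we have $x=0$ or $x'=s'$, so $B(1)\ge1$ and $W(1)\le1$.
Then $n_a=u^+-u^-+\nu$, where $\nu=2-B(1)-W(1)$ is the number of
$\cX$ among the first columns of $\omega$ and $\omega'$. Thus $n_b$ is
constant, and $\nu=[t\text{ odd}]$.

On hook $1$ the first columns are successively $(\cX,\cM)$,
$(\cX,\cX)$, $(\cP,\cX)$. Here $B(1)=0$, and $W(1)$ takes the values
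$1,0,1$. So $n_a-[t\text{ odd}]$ and $n_b$ are again constant. Hook
$2$ has a single element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Fix a double configuration, of weight $q$, and let $C_i$ be the sum of
the charges of the $i$th columns of $\omega$ and $\omega'$. We compute
the incoming flow minus the outgoing flow, wall by wall.

At an inner wall it is $q\,(t-(T-t))$ by Lemma~\ref{lem:weights}. By
\eqref{eq:additive} and Lemma~\ref{lem:strings}(i), this equals
$q\,(C_{i+1}-C_i)$.

At wall $0$, put $\lambda_u=\varepsilon$ for odd $u$ and
$\lambda_u=1-\varepsilon$ for even $u$. The element of index $u$ has
weight $q\lambda_u/\lambda_t$. Since $T$ is even and
$\lambda_u+\lambda_{u+1}=1$, the balance is
\[
q\Big(\sum_{u<t}\lambda_u-\sum_{t<u\le T}\lambda_u\Big)
=q\,(t-T/2)=q\,C_1 .
\]
In the same way wall $n$ contributes $-q\,C_n$.

The $n+1$ contributions add up to zero, so $q$ is stationary.
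Lemma~\ref{lem:projection} and Section~\ref{sec:irreducible} give the
remaining assertions.
\end{proof}

For instance, when $n=2$ the configuration $\nt\nt$ receives the
weight $a^2+3ab+b^2+2a^2b+2ab^2+a^2b^2$, with one monomial for each of
the ten elements $\omega'$ of $\Omega_2$.

\section{Arbitrary $\alpha$, $\beta$ and $\gamma$}\label{sec:arbitrary}

To prove Theorem~\ref{thm:negative} we expand $\pi_n$ in the rate at
which black particles enter; expansions in a small rate appear for
instance in \cite{SN}. From the leading coefficients we extract a
solution of an equation on strict partitions, and this equation forces
a large rank.

\subsection{Operations on the rank}

\begin{lemma}\label{lem:operations}
Over any field, the following hold.

\emph{(i)} We have $\rk(f+g)\le\rk f+\rk g$ and
$\rk(fg)\le\rk f\cdot\rk g$. If a kernel $\Theta(v,w)$ is viewed as a
function of a word of pairs of letters, then
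$v\mapsto\sum_w\Theta(v,w)f(w)$ has rank at most $\rk\Theta\cdot\rk f$.

\emph{(ii)} If the values of $f$ are rational functions of one
variable, regular at some point, then the $j$th Taylor coefficient of
$f$ at this point has rank at most $(j+1)\rk f$.
\end{lemma}
\begin{proof}
A function has rank at most $\rho$ at a wall if and only if it is a
sum of $\rho$ products $f_1(u)f_2(v)$. This gives (i). In (ii), the
rational functions regular at the point form a principal ideal domain,
so the factors $f_1,f_2$ can be chosen regular. Expanding them proves
the bound.
\end{proof}

Every kernel or multiplier to which we apply (i) factorizes at a wall
once we fix the number of parts or black particles on each side and
the letters next to the wall. Its rank is therefore polynomial in $n$.

\subsection{Strict partitions}
A strict partition $\lambda=(\lambda_1>\cdots>\lambda_\ell>0)$ is
identified with the set of its parts, which will be positions of
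particles. We put $\lambda_i=0$ for $i>\ell$. Its \emph{boxes} are the
pairs $(i,x)$ with $1\le x\le\lambda_i$. Such a box lies in row $i$,
and is \emph{diagonal} if $x=1$. A box is addable, or removable, if
adding or removing it gives a strict partition.

For a function $H$ on strict partitions, $\rk_nH$ is the rank of its
restriction to subsets of $\{1,\ldots,n\}$, viewed as binary words.
Let $e(\lambda)$ be the number of removable boxes of $\lambda$, that
is, its number of runs of consecutive parts. Set
\[
dH(\lambda)=\sum_{c\text{ removable}}H(\lambda-c),\qquad L=e-d .
\]
For a set $C$ of boxes, let $\add_C(\lambda)$ and $\rem_C(\lambda)$
count the addable and removable boxes that lie in $C$. Define
\[
K_CH(\lambda)=\sum_E(-1)^{|E|}H(\lambda\cup E),
\]
where $E$ runs over the sets of addable boxes lying in $C$. Signed
sums of this kind are familiar from $K$-theoretic Pieri rules
\cite{BR}; see \cite{IMS} for links between that theory and the TASEP.
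The next two lemmas are proved in Section~\ref{sec:shifted}.

\begin{lemma}\label{lem:commute}
For every set $C$ of boxes, $K_C\,(\rem_C-d)=(\add_C-d)\,K_C$.
\end{lemma}

\begin{lemma}\label{lem:rank}
\emph{(i)} Let $z>-1$, $0<\xi<1$ and $\sigma_0\ne\sigma/(2-\xi)$ be
real numbers. Suppose that
\[
(z+L)H(\lambda)=
\begin{cases}
\sigma_0&\text{if }\lambda=\emptyset,\\
\sigma\xi^N&\text{if }\lambda=(N),\ N\ge1,\\
0&\text{if $\lambda$ has at least two parts.}
\end{cases}
\]
Then $\rk_nH\ge2^{0.6\,n^{1/3}}$ for all large $n$.

\emph{(ii)} If $z$ is an indeterminate and $(z+L)H=z\one$, then
$\rk_nH\ge2^{0.3\,n}$ over $\mathbb R(z)$ for all large $n$.
\end{lemma}

Let $C_m$ be the set of boxes in rows $m,m+1,\ldots$, and $C'_m$ the
set of nondiagonal ones among them. Row $i+1$ has an addable box if
and only if row $i$ has a removable nondiagonal box. Row $i+1$ has an
addable nondiagonal box if and only if $i<\ell$ and row $i$ has a
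removable box. Moreover row $1$ always has an addable box, and the
last row of a nonempty partition has a removable one. Hence
\[
\add_{C_1}=1+\rem_{C'_1},\quad \add_{C'_1}=e,\quad
\add_{C_3}=\rem_{C'_2},\quad \add_{C'_2}=e-[\lambda\ne\emptyset].
\]
With $K=K_{C'_1}K_{C_1}$ and $J=K_{C'_2}K_{C_3}$,
Lemma~\ref{lem:commute} therefore gives
\begin{equation}\label{eq:KJ}
KL=(L+1)K,\qquad J\,(\rem_{C_3}-d)=\big(L-[\lambda\ne\emptyset]\big)J .
\end{equation}

\subsection{Expansion in the entry rate}
We rescale time so that $\gamma=1$, and put
$p=(1-\varepsilon)\beta/\alpha$ and $r=(1-\delta)/\alpha$. In the
order of the table, the rates in the first cell become $\alpha p$,
$\beta-\alpha p$, $p$, and those in the last cell become $\alpha r$,
$1-\alpha r$, $\beta r$.

The function $F=\pi_n/\pi_n(\nt^n)$ is rational in $p$ and $r$. Let
$\rho_n$ be its rank over $\mathbb R(p,r)$. We shall expand $F$ at
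$(p,r)=(0,0)$ and, when $\alpha=1$, at $(0,1)$. At these points the
rates are nonnegative and $\nt^n$ can be reached from everywhere. So
every principal submatrix of the generator that omits $\nt^n$ is
invertible there. In particular $F$ is regular at these points.

Let $j(w)$ and $k(w)$ be the numbers of $\bl$ and of $\wh$ in $w$. The
stationarity equations for the words with $j(w)\ge j\ge1$ form an
invertible system. Its right-hand side is $p$ times a combination of
values of $F$ at words with $j(w)=j-1$. By induction $p^{j(w)}$
divides $F(w)$, and we denote by $f(w)$ the coefficient of $p^{j(w)}$.
Symmetrically, at $(0,0)$, $r^{k(w)}$ divides $F(w)$.

Let $\mathcal B$ be the operator ``outflow minus inflow'' of the inner
walls. Let $w'$ and $w''$ denote $w$ without its first and without its
last letter. The coefficient of $p^{j(w)}$ in the stationarity
equation at $w$ is
\begin{multline}\label{eq:leading}
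\mathcal Bf(w)+\big(\beta[w_1=\wh]+[w_n=\bl]+\beta r[w_n=\nt]\big)f(w)\\
=\beta[w_1=\nt]f(\wh w')+[w_1=\bl]\big(\alpha f(\wh w')+f(\nt w')\big)
+\beta r[w_n=\wh]f(w''\nt).
\end{multline}

\subsection{The case $\alpha\neq\beta$, $\alpha\ne\gamma$}
\label{sec:caseA}
Write $f(w)=r^{k(w)}\big(f_0(w)+rf_1(w)+r^2f_2(w)+\cdots\big)$, and set
\[
\mathcal Mg(w)=\mathcal Bg(w)+\big(\beta[w_1=\wh]+[w_n=\bl]\big)g(w)
-[w_1=\bl]g(\nt w')-\beta[w_n=\wh]g(w''\nt).
\]
Then \eqref{eq:leading} says that $\mathcal Mf_0=0$ and
\begin{equation}\label{eq:orders}
\mathcal Mf_{i+1}(w)=\big(\beta[w_1=\nt]+\alpha[w_1=\bl]\big)f_i(\wh w')
-\beta[w_n=\nt]f_i(w).
\end{equation}
The inflows in $\mathcal M$ come from transitions in which black or
white particles enter or advance. So $\mathcal M$ is triangular, and
its diagonal is positive except at $\nt^n$. The $f_i$ are thus
determined by these equations and by $f_i(\nt^n)=[i=0]$.

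\smallskip\noindent\textsf{Order $0$.} Consider the function on words
of all lengths given by the classical relations of \cite{DEHP,DJLS}:
\begin{gather*}
f_0(\emptyset)=1,\qquad f_0(u\nt v)=f_0(u)f_0(v),\qquad
f_0(\wh u)=f_0(u\bl)=f_0(u),\\
\alpha f_0(u\bl\wh v)=\beta f_0(u\bl v)+f_0(u\wh v).
\end{gather*}
With $\hat\bl=1$, $\hat\nt=0$ and $\hat\wh=-\beta$, the sum over inner
walls telescopes to
$\mathcal Bf_0(w)=\hat w_1f_0(w')-\hat w_nf_0(w'')$. Hence
$\mathcal Mf_0=0$, and this function is indeed our $f_0$.

It equals $1$ on words without $\wh$. On a word with a single $\wh$,
preceded by a maximal run of $i$ black particles, it equals
$\varphi_i$, where $\varphi_0=1$ and
$\alpha\varphi_i=\beta+\varphi_{i-1}$. Thus
$\varphi_i-\varphi_{i-1}=(\beta+1-\alpha)\alpha^{-i}$.

\smallskip\noindent\textsf{Order $1$.} We restrict to words with at
most one $\wh$ and no $\bl$ in the last two cells. The value of
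$\mathcal Mg$ at such a word involves only such words. Put
$g=f_1-\big(k+(\alpha-\beta)j\big)f_0$. On these words
\[
\mathcal M(kf_0)(w)=\beta[w_n=\wh]f_0(w),\qquad
\mathcal M(jf_0)(w)=[w_1=\bl]f_0(w'),
\]
so \eqref{eq:orders} becomes
\[
\mathcal Mg(w)=-\beta[w_1=\wh]f_0(w)
-\beta[w_1=\bl]\big(f_0(w)-f_0(w')\big).
\]
The right-hand side is $-\beta$ at $\wh v$, is
$-\beta(\beta+1-\alpha)\alpha^{-i}$ at $\bl^i\wh v$ with $i\ge1$, and
vanishes elsewhere.

Let $\xi=1/(1+\beta)$ and $\kappa=1-\beta/\alpha$. Let $m<m'$ be the
positions of the two leftmost black particles, with value $\infty$ for
a missing particle and $\xi^\infty=0$. We claim that
\[
g(\wh v)=-1+\kappa\xi^{m-2},\qquad
g(\bl^i\wh v)=g_i:=-\beta(\beta+1-\alpha)\alpha^{-i-1}\quad(i\ge1),
\]
and that $g=0$ on the other words. These other words receive no inflow
from words $\bl^i\wh v$ with $i\ge0$, so their equations hold. For the
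rest, the value of $\mathcal Mg$ is:
\begin{itemize}
\item $\alpha g_i+[v_1=\bl](g_i-\alpha g_{i+1})=\alpha g_i$, at
$\bl^i\wh v$ with $i\ge1$;
\item $(\beta+1)(\kappa-1)-\alpha g_1=-\beta$, at $\wh v$ with $m=2$;
\item $-\beta+\kappa\xi^{m-2}(\beta+1-1/\xi)=-\beta$, at $\wh v$ with
$m>2$.
\end{itemize}
This proves the claim. In particular $f_1=(\alpha-\beta)j$ on words
without $\wh$, and $f_1(\wh v)=(\alpha-\beta)j+\kappa\xi^{m-2}$.

\smallskip\noindent\textsf{Order $2$.} Identify a word without $\wh$
with the set $\lambda\subset\{1,\ldots,n-2\}$ of its black positions.
On such words $\mathcal M=L$, and \eqref{eq:orders} gives
\[
Lf_2(\lambda)=
\begin{cases}
\beta\kappa\xi^{m-2}&\text{if }m\ge2,\\
\alpha\kappa\xi^{m'-2}+(\alpha-\beta)\big(\alpha(j-1)-\beta j\big)
&\text{if }m=1.
\end{cases}
\]
This recursion does not involve $n$, and we use it to define $f_2$ on
all strict partitions.

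Now $L(\xi^{m-2})$ equals $-\beta\xi^{m-2}$ if $m\ge2$, and
$\xi^{-1}-\xi^{m'-2}$ if $m=1$. For a function $\psi$ of $j$ alone,
$L\psi=[m=1]\big(\psi(j)-\psi(j-1)\big)$. So we can choose $\psi$ such
that $U=f_2+\kappa\xi^{m-2}+\psi(j)$ satisfies
\[
LU=\kappa'\,[m=1]\,\xi^{m'},\qquad\text{where }
\kappa'=\frac{(\alpha-1)(\alpha-\beta)}{\alpha\,\xi^2}\ne0 .
\]
Let $\bar\lambda$ be $\lambda$ without its largest part, with
$\bar\emptyset=\emptyset$, and set
\[
H(\lambda)=U(\lambda)-U(\bar\lambda)+\kappa'\,[j\le1]\,\xi^{\lambda_1}.
\]
The operator $L$ maps $\lambda\mapsto U(\bar\lambda)$ to
$\lambda\mapsto(LU)(\bar\lambda)$. For $j\ge3$ the contributions of
the first two terms to $LH$ cancel. For $j=2$ those of the first and
third terms cancel. Finally $LH(\emptyset)=0$ and
$LH((N))=-\beta\kappa'\xi^N$.

Lemma~\ref{lem:rank}(i) thus applies to $H$, with $z=\sigma_0=0$ and
$\sigma=-\beta\kappa'$. By Lemma~\ref{lem:operations},
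$\rk_{n-2}H\le n^{O(1)}\rho_n$.

\subsection{The case $\alpha=\gamma\ne\beta$}\label{sec:caseB}
Here $\kappa'=0$, and another argument is needed. We set $r=1$, and
use the fact that black particles now jump at rate $1$ over both other
types.

For $i\ge0$ and words on $\{\nt,\wh\}$, define
\[
\langle i|\emptyset\rangle=[i=0],\qquad
\langle i|\wh v\rangle=\langle i-1|v\rangle,\qquad
\langle i|\nt v\rangle=\sum_{l\ge i}\langle l|v\rangle,
\]
with $\langle-1|v\rangle=0$. The sums are finite. This is a
representation of the algebra of \cite{DEHP}:
\[
\langle i|u\nt\wh v\rangle=\langle i|u\nt v\rangle+\langle i|u\wh v\rangle,
\qquad \langle i|u\nt\rangle=\langle i|u\rangle .
\]
Let $\mathcal N$ be ``outflow minus inflow'' for the moves
$\nt\wh\to\wh\nt$, and $\nt\to\wh$ in the last cell, all at rate $1$.
By telescoping, any combination $\theta$ of the functions
$\langle i|\cdot\rangle$ satisfies
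\[
\mathcal N\theta(\nt v)=\theta(v),\qquad
\mathcal N\theta(\wh v)=-\theta(v).
\]
We need two instances.
\begin{itemize}
\item The function $\theta_0=\sum_i\langle i|\cdot\rangle$ satisfies
$\theta_0(\wh v)=\theta_0(v)$ and $\theta_0(\nt^n)=1$. It therefore
solves \eqref{eq:leading} on words without $\bl$, and $f=\theta_0$ on
these words.
\item The function
$\theta=\langle i|\cdot\rangle-\langle i+1|\cdot\rangle$ satisfies
$\theta(\nt v)=\langle i|v\rangle$. Words starting with $\nt$ receive
inflow only from such words. So $\mathcal N$ maps the function
$\nt v\mapsto\langle i|v\rangle$ to
$\nt v\mapsto\langle i|v\rangle-\langle i+1|v\rangle$.
\end{itemize}

Let $y$ be a strict partition, $m>y_1$, and $v$ a word of length $n-m$
on $\{\nt,\wh\}$. Let $g_m(y,\nt v)$ be the sum of $f(w)$ over the
words $w$ that end with $\nt v$ and whose set of black positions is
$y$. Set $g_m(y,\cdot)=0$ for $m\le y_1$.

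For $y\ne\emptyset$, sum \eqref{eq:leading} over these words. The
moves of $\nt$ and $\wh$ within the first $m-1$ cells cancel out, and
we get
\begin{equation}\label{eq:marginal}
(L+\beta\mathcal N)\,g_m(y,\nt v)=\beta\,g_{m-1}(y,\nt\wh v),
\end{equation}
where $L$ acts on $y$ and $\mathcal N$ on $\nt v$. This system is
triangular with positive diagonal, so it determines $g$ from its
values at $y=\emptyset$.

Define two functions on strict partitions by
\[
(\beta+\rem_{C_3}-d)V=\beta\,\one,\qquad
Q(\lambda)=\beta^{\lambda_1+\lambda_2}V(\lambda).
\]
Explicitly, $Q=1$ on partitions with at most one part, and for
$l>m>y_1$,
\begin{equation}\label{eq:Q}
(\beta+L)\,Q(l,m,\cdot)(y)=\beta\,Q(l-1,m,y)+\beta\,Q(l,m-1,y).
\end{equation}
Here $Q(l,0)=1$, and terms with two equal positive parts are zero. We
claim that
\begin{equation}\label{eq:gQ}
g_m(y,\nt v)=\sum_{l>m}Q(l,m,y)\,\langle l-m-1|v\rangle .
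\end{equation}
For $y=\emptyset$, the relations of the algebra turn the left-hand
side into $\theta_0((\wh\nt)^mv)$. The identity then follows by
induction on $m$, since \eqref{eq:Q} gives
$Q(l,m)=\sum_{m<l'\le l}Q(l',m-1)$. For $y\neq\emptyset$, substitute
the right-hand side of \eqref{eq:gQ} into \eqref{eq:marginal}. By the
second instance above, equating the coefficients of
$\langle l-m-1|v\rangle$ gives exactly \eqref{eq:Q}. This proves the
claim.

Taking $v=\wh^{l-m-1}\nt^{n-l+1}$ in \eqref{eq:gQ} gives
$Q(l,m,y)=g_m(y,\nt v)$ for $l\le n$. By Lemma~\ref{lem:operations},
the function $H=JV$ therefore has $\rk_nH\le n^{O(1)}\rho_n$. On the
other hand $J\one=\one$ and $H(\emptyset)=1$, so \eqref{eq:KJ} yields
\begin{equation}\label{eq:green}
(\beta-1+L)H=(\beta-1)\,\one .
\end{equation}
Lemma~\ref{lem:rank}(i) applies with $z=\sigma_0=\beta-1\ne0$,
$\sigma=0$ and any $\xi$.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
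Up to the mirror symmetry, Sections~\ref{sec:caseA}
and~\ref{sec:caseB} cover all jump rates that are not all equal. In
both cases $\rho_n\ge2^{\frac12n^{1/3}}$ for large $n$. For each $n$
choose a nonzero minor of size $\rho_n$. It is a rational function of
$(\varepsilon,\delta)$, and off its zero set $\rk\pi_n\ge\rho_n$. This
proves the first assertion.

The identities of Section~\ref{sec:caseB} also hold when $\beta$ is an
indeterminate. By \eqref{eq:green} and Lemma~\ref{lem:rank}(ii), the
rank of $F$ over $\mathbb R(\beta,p)$ at $\alpha=r=1$ is at least
$2^{n/4}$ for large $n$. A minor that is nonzero after this
specialization is a nonzero rational function of all the parameters.
This proves the second assertion.
\end{proof}

\section{Irreducibility}\label{sec:irreducible}

The double chain has a positive stationary measure, so all its
communicating classes are closed. It is therefore enough to connect
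every double configuration to $(\cM^n,\cM^n)$ by moves along hooks, in
either direction.

\begin{lemma}\label{lem:reach}
From any element of $\Omega_n$ one can reach $\cM^n$ by forward steps
in $i$-strings with $i\ge1$. One can also reach it by backward steps
in $i$-strings with $i\le n-1$.
\end{lemma}
\begin{proof}
The forward steps decrease $\sum_i(n+1-i)c_i$, so they lead to a
configuration in which none is possible. It contains no $\cP$, because
the rightmost $\cP$ would allow a step. It has no factor $\cY\cM$, so
it consists of a power of $\cM$ followed by a word in $\cU,\cD,\cX$.
This word has no factor $\cU\cD$, hence is a power of $\cX$. It cannot
end with $\cX$, so it is empty.

The backward steps decrease $\sum_i i\,c_i$, and the same argument
applies with left and right exchanged.
\end{proof}

Any forward step of $\omega$ can be carried out inside a hook, possibly
changing $\omega'$. So every double configuration is connected to one
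of the form $(\cM^n,\omega')$. For $i\le n-1$, the configuration
$\cM^n$ has index $x=0$ in its $i$-string, and hook $0$ contains all
the pairs $(0,x')$. Hence $\omega'$ can make backward steps while
$\cM^n$ stays fixed, until it becomes $\cM^n$ too.

\section{Strict partitions and the rank lemma}\label{sec:shifted}

\begin{proof}[Proof of Lemma~\ref{lem:commute}]
Strict partitions are the finite order ideals of the poset of boxes
with covering relations $(i,x)<(i,x+1)$ and $(i,x+1)<(i+1,x)$. Call a
removable box $c$ of $\lambda$ \emph{free} for a set $E$ of addable
boxes if no element of $E$ covers it. The removable boxes of
$\lambda\cup E$ are the elements of $E$ and the free boxes. The
addable boxes of $\lambda-c$ are $c$ and the addable boxes of
$\lambda$ that do not cover $c$.

Consequently, the terms $H((\lambda\cup E)-c)$ with $c$ free cancel in
$(K_Cd-dK_C)H(\lambda)$. In the remaining terms a box of $C$ is added
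and removed, in one order or the other. They give
$(-1)^{|E|}H(\lambda\cup E)$ the coefficient
\[
-\big(\add_C(\lambda)-|E|\big)+\#\{c\in C\text{ free for }E\}
=\rem_C(\lambda\cup E)-\add_C(\lambda).
\]
Thus $K_Cd-dK_C=K_C\rem_C-\add_CK_C$.
\end{proof}

We turn to Lemma~\ref{lem:rank}. Let $k=2h$ be even, and let $Y$ be
the set of strict partitions with at most $k$ parts, all at most $3k$.
The operator $L$ acts on $\mathbb R^Y$. It is triangular with respect
to the size $|y|\le3k^2$, with diagonal entries
$e(y)\in\{0,\ldots,k\}$. Hence $\prod_{i=0}^k(L-i)$ is strictly
triangular, and the minimal polynomial of $L$ has degree at most
$(k+1)(3k^2+1)$.

Call $y\in Y$ \emph{sparse} if $e(y)=k$, that is, if it has $k$ parts
and no two are consecutive. Every sparse partition contains the
diagram of
\[
y^*=(2k-1,\ldots,3,1),\qquad |y^*|=k^2.
\]
Let $Y^*$ be the set of strict partitions whose diagram is contained
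in that of $y^*$.

A sparse $y$ is encoded by the $k$ distinct nonnegative integers
$l_i=y_i-(k-i+1)$. For $h$-element subsets $A\subset\{0,\ldots,k-1\}$
and $A'\subset\{k,\ldots,2k-1\}$, let $y(A,A')$ be the sparse
partition encoded by $A\cup A'$. Its $h$ smallest parts are less than
$3h$ and depend only on $A$. The others lie strictly between $3h$ and
$3k$ and depend only on $A'$. For $v\in\mathbb R^Y$, let
$\mathrm{Mat}(v)$ be the matrix with entries $v(y(A,A'))$.

\begin{lemma}\label{lem:pole}
Let $u\in\mathbb R^Y$ and $R=(\zeta+L)^{-1}u$. Let $v_t$ be the
coefficient of $(\zeta+k)^{-t-1}$ in the Laurent expansion of $R$ at
$\zeta=-k$. If some $R(y)$ with $y\in Y^*$ has a pole at $-k$, then
for some $0\le t\le3k^2$ the matrix $\mathrm{Mat}(v_t)$ has rank at
least $\binom kh/(3k^2+1)^2$.
\end{lemma}
\begin{proof}
We have $(\zeta+e(y))R(y)=u(y)+dR(y)$. So the pole in the hypothesis
is a simple pole of $R(y^*)$, with some residue $\eta\neq0$. By
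induction on $t$, for $|y|=k^2+t$ the pole of $R(y)$ has order at most
$t+1$, and $v_t(y)/\eta$ counts the ways of growing $y^*$ into $y$ box
by box through sparse partitions.

For sparse $y$ these are the standard Young tableaux of the ordinary
shape $(y_i-y^*_i)_{i\le k}$. The Frobenius formula gives
\[
v_t(y)=\eta\;t!\;\frac{\prod_{i<i'}(l_i-l_{i'})}{\prod_il_i!}
\qquad\text{when }|y|=k^2+t .
\]
Let $\Delta$ be the matrix whose $(A,A')$ entry is the Vandermonde
determinant in the numerator. By Laplace expansion, $\Delta$ is the
product of three matrices: the $h$th compound of the Vandermonde
matrix of $0,\ldots,k-1$, a signed permutation matrix, and the
transposed $h$th compound of the Vandermonde matrix of
$k,\ldots,2k-1$. So $\Delta$ is invertible, of size $\binom kh$.

Up to a scaling of rows and columns, $\Delta$ is the sum over
$0\le t\le3k^2$ of the entrywise products of $\mathrm{Mat}(v_t)/t!$
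with the matrices $[\,|y(A,A')|=k^2+t\,]$. Each of the latter has rank
at most $3k^2+1$, and the bound follows.
\end{proof}

To produce the pole we use the operator $K^k$, together with the
following remark. Give the box $(i,x)$ the height $x+2(i-1)$, so that
$y^*$ consists of the boxes of height at most $2k-1$. In evaluating
$K^kH(\emptyset)$ we add $2k$ successive sets of boxes. The first set
is empty, because it may not contain a diagonal box. Each of the
others raises the maximal height by at most one. Hence
$K^kH(\emptyset)$ is a linear combination of the $H(y)$ with
$y\in Y^*$.

For the same reason, when $N$ is large, $K^kH((N))$ is a linear
combination of the $H(N+i,y)$ with $0\le i\le2k$ and $y\in Y^*$. Its
coefficients do not depend on $N$.

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
(i) Let $k$ be the largest even integer with $4k^3\le n$. Put
$\Sigma=(z+L)H$. By \eqref{eq:KJ}, $(z+k+L)K^kH=K^k\Sigma$. The
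function $K^k\Sigma$ still vanishes on partitions with at least two
parts, and
\[
K^k\Sigma((N))=\sigma(1-\xi)^{2k}\xi^N\quad(N\ge1),\qquad
K^k\Sigma(\emptyset)=\sigma_0-\sigma\xi\sum_{i=0}^{k-1}(1-\xi)^{2i}.
\]
On partitions with at most one part, the equation for $K^kH$ is a
first order recurrence. For large $k$ its solution is
\begin{equation}\label{eq:amplitude}
K^kH((N))=\mu_k\,(z+k+1)^{-N}+\nu_k\,\xi^N,
\end{equation}
where
\[
\nu_k=\frac{\sigma(1-\xi)^{2k}}{z+k+1-1/\xi},\qquad
\mu_k=\frac{K^k\Sigma(\emptyset)}{z+k}-\nu_k .
\]
Since $k\mu_k\to\sigma_0-\sigma/(2-\xi)\neq0$, we may assume that
$\mu_k\ne0$ and $\xi(z+k+1)\ne1$.

For $N>3k$ let $H_N\in\mathbb R^Y$ be the function $y\mapsto H(N,y)$.
The hypothesis gives
\[
(z+1+L)H_N=H_{N-1}+\sigma\xi^N\one\qquad\text{for } N\ge3k+2.
\]
So the vectors $u_N=H_N-\xi H_{N-1}$ satisfy
\begin{equation}\label{eq:clock}
u_N=(z+1+L)^{n-N}u_n\qquad\text{for all }N\ge3k+2,
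\end{equation}
the operator $z+1+L$ being invertible since $z>-1$.

We claim that $u=u_n$ satisfies the hypothesis of
Lemma~\ref{lem:pole}. Otherwise the restriction of $u_n$ to $Y^*$ lies
in the sum of the generalized eigenspaces of $L$ for the eigenvalues
$0,\ldots,k-1$. By \eqref{eq:clock}, each $u_N(y)$ with $y\in Y^*$ is
then a sum of polynomials in $N$ times $(z+1+i)^{-N}$, with $i<k$. By
the remark above, the same holds for
$K^kH((N))-\xi K^kH((N-1))$ when $N$ is large. But by
\eqref{eq:amplitude} this sequence is a nonzero multiple of
$(z+k+1)^{-N}$, a contradiction.

The vectors $v_t$ of Lemma~\ref{lem:pole} are polynomials in $L$
applied to $u_n$. For large $k$ we have $n-3k-2\ge(k+1)(3k^2+1)$. By
\eqref{eq:clock} and the bound on the minimal polynomial, the $v_t$
are therefore linear combinations of the $H_N$ with $3k<N\le n$. Each
$\mathrm{Mat}(H_N)$ is a submatrix of the matrix of $H$ at wall $3h$.
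Hence
\[
n\cdot\rk_nH\;\ge\;\binom kh\Big/(3k^2+1)^2 .
\]
Since $k\sim(n/4)^{1/3}$ and $4^{-1/3}>0.6$, this proves (i).

\smallskip
(ii) Let $k$ be the largest even integer with $3k\le n$. We apply
Lemma~\ref{lem:pole} with $u=\one$ and $\zeta=z$, so that $R=H/z$. By
\eqref{eq:KJ}, $K^kH(\emptyset)=z/(z+k)$. By the remark above, some
$R(y)$ with $y\in Y^*$ has a pole at $-k$.

The $v_t$ are Taylor coefficients of order at most $3k^2$ of
$(z+k)^{3k^2+1}R$, which is regular at $-k$. The argument of
Lemma~\ref{lem:operations}(ii) gives
$\rk_nH\ge\binom kh/(3k^2+1)^3$, and $k\sim n/3$.
\end{proof}

\section{Conclusions}

The condition $\varepsilon=\delta$ of \cite{DS} has a different status
according to the jump rates. When they are equal, it can be traded for
a second complete configuration placed under the first one. The two
middle rows then decide how many neutral particles are charged to each
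reservoir. When the rates are not all equal, the condition cannot be
dropped, however many rows are allowed. The obstruction is carried by
the factor $(\alpha-\beta)(\alpha-\gamma)$ in Section~\ref{sec:caseA},
and by the factor $\beta-\gamma$ in Section~\ref{sec:caseB}.

Two questions are not settled here. First, for unequal rates the
exceptional set in Theorem~\ref{thm:negative} contains the diagonal
$\varepsilon=\delta$, and we have not shown that it contains nothing
else. Second, the rank never exceeds $3^{n/2}$, so its growth is
exactly of exponential type for almost all parameters. For prescribed
rates we expect the same, but we have only proved the bound with
exponent $n^{1/3}$.

\end{document}
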